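\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BI}{{\rm (BI)}\ }
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Wiping Off the Fingerprints:\\[2mm]
Contractive Couplings and Entropy Decay\\
without Lower Bounds on the Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Peres--Tetali problem asks whether a contractive coupling for a Markov chain forces its relative entropy to decay. We study it for the Glauber dynamics $P_t$ of a Markov random field $\mu$ on a graph of maximum degree $\Delta$. The known positive answers need more than contraction, typically a lower bound on all conditional probabilities. We show that no such assumption is necessary: the path-coupling condition (positive Ollivier curvature) and Dobrushin's uniqueness condition each imply
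$D(\nu P_t\|\mu)\le 2e^{-ct}D(\nu\|\mu)$,
where $c>0$ depends only on $\Delta$ and on the contraction rate. The bound is uniform in the volume, the alphabets, the external fields and the interactions. Along the way we prove, with the same uniformity, that coupling independence implies entropic independence and a factorization of entropy into blocks of bounded size. Examples show that the prefactor $2$ cannot be replaced by $1$, and that neither the degree bound nor the Gibbsian structure can be dropped.
\end{abstract}

\noindent
{\bf MSC 2020 codes:} 60J27 (Primary); 39B62, 60K35, 82B20, 82C20, 94A17 (Secondary).

\tableofcontents

\section{Introduction}\label{sec1}

Let $\mu$ be a probability measure on a finite product space, and let $P_t$ be its Glauber dynamics, in which each coordinate is resampled at rate $1$ from its conditional law. Suppose that two copies of this process can be coupled so that they approach each other at rate $\kappa$. Must the relative entropy $D(\nu P_t\|\mu)$ then decay, at a rate that does not otherwise depend on the weights defining $\mu$?

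A detective would see the difficulty at once. Think of $\mu$ as the normal state of a room, and of $\nu$ as its state after a break-in. A coupling counts the objects that are out of place. Relative entropy weighs the evidence, and one sufficiently unusual fingerprint outweighs any number of misplaced chairs. Worse, if the same fingerprint has been left in many places, then wiping off most of the copies destroys almost none of the evidence. Why should a procedure that is good at tidying be good at destroying evidence?

For general chains, the assertion that positive curvature in the sense of Ollivier \cite{Ollivier} implies a modified logarithmic Sobolev inequality is known as the Peres--Tetali conjecture \cite[Conjecture 3.1]{ELL}. M\"unch \cite{Munch} disproved it, and Caputo, M\"unch and Salez \cite{CMS} proved it under an additional assumption of nonnegative sectional curvature. For spin systems, Marton \cite{Marton} obtained entropy decay from an $\ell^2$ form of Dobrushin's condition. Blanca {\em et al.}\/ \cite{BCCPSV} and Liu \cite{Liu}, building on \cite{CLV}, obtained it from general contractive couplings on graphs of bounded degree. But the rates in \cite{Marton,BCCPSV,Liu} tend to zero with the smallest positive conditional probability of a spin, and hence as the alphabet or the external field grows. In effect, unusual fingerprints are excluded by hypothesis.\footnote{Lower bounds on marginals are also assumed in the recent papers \cite{JPV,BR,DegreeFree}. The known substitutes are further hypotheses: a weak-dependence condition on {\em ratios}\/ of conditional probabilities \cite{CMT}, spectral independence under all external fields \cite{AJKPV}, or marginal stability \cite{CFYZ}. On $\mathbb{Z}^d$, see also \cite{CP}, where general spins are treated under strong spatial mixing.}

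Here we remove that hypothesis. Our main result (Corollary~\ref{cor.main}) is that on a graph of bounded degree, contraction {\em alone}\/ implies
\[
 D(\nu P_t\|\mu)\;\le\;2e^{-ct}\,D(\nu\|\mu),
\]
with $c$ depending only on the degree and the contraction rate. The prefactor matters. With prefactor $1$ this would be a modified logarithmic Sobolev inequality, and that is false already for two Ising spins. The proof therefore cannot proceed by differentiating in time. It rests instead on two observations. The first is that, in a Markov random field, bounds on influences in total variation prevent a rare value from being copied over long distances. The second is that a Markov kernel which nearly forgets the spins in a block must destroy a fixed fraction of the entropy stored there.

The paper is arranged as follows. Section~\ref{sec2} fixes the notation and states the results. Section~\ref{sec3} reduces the various contraction conditions to a single static hypothesis, and makes the first observation precise. In Section~\ref{sec4} we derive entropy inequalities for $\mu$. In Section~\ref{sec5} we prove the second observation and deduce entropy decay, for random and for deterministic update schedules. Section~\ref{sec6} shows what goes wrong when the statement is strengthened or its hypotheses are weakened.

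\section{Basic set-up}\label{sec2}

Fix a finite graph $G$ with vertex set $V$ and maximum degree at most $\Delta$, where $\Delta\ge2$. Each site $v$ has a finite alphabet $\Omega_v$, and we put $\Omega_\Lambda=\prod_{v\in\Lambda}\Omega_v$. A {\em spin system}\/ is a probability measure $\mu(x)\propto\prod_C w_C(x_C)$ on $\Omega_V$, where $C$ runs over the cliques of $G$ and the $w_C$ are arbitrary strictly positive functions.

\subsection{Heat-bath operators and entropy}

Subscripts on measures denote marginals. The total variation distance, with values in $[0,1]$, is written $\|\cdot\|$. For $y\in\Omega_{\Lambda^c}$, the conditional law $\mu^y$ on $\Omega_\Lambda$ is a spin system on the subgraph induced by $\Lambda$. We write $p_v^x$ for the conditional law of the spin at $v$ when the other spins agree with $x$.

\medskip
{\bf Heat-bath operators.} The Markov kernel $E_\Lambda$ resamples the spins in $\Lambda$ from their conditional law given the others. Kernels act on measures from the right. We set
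\[
 P_t^\Lambda=\exp\Bigl(t\sum_{v\in\Lambda}(E_v-I)\Bigr),\qquad P_t=P_t^V .
\]
Two sets $A,B$ are {\em separated}\/ if $\dist(A,B)\ge2$. In that case $E_AE_B=E_BE_A=E_{A\cup B}$.

\medskip
{\bf Entropy stored in a set.} For a probability measure $\nu$ on $\Omega_V$, abbreviate $D(\nu)=D(\nu\|\mu)=\sum_x\nu(x)\log[\nu(x)/\mu(x)]$, and define
\begin{equation}\label{def.H}
 H_\nu(\Lambda)\;=\;D(\nu)-D(\nu E_\Lambda)\;=\;D(\nu\|\nu E_\Lambda)
 \;=\;\sum_{y}\nu_{\Lambda^c}(y)\,D(\nu^y\|\mu^y).
\end{equation}
These quantities are continuous in $\nu$, so in proofs we may take $\nu$ strictly positive. Put $f=\nu/\mu$ and $\Psi(a,c)=a\log(a/c)-a+c\ge0$. Then
\begin{equation}\label{eq.var}
 H_\nu(\Lambda)\;=\;\min_g\sum_x\mu(x)\,\Psi(f(x),g(x)),
\end{equation}
where $g$ ranges over positive functions that do not depend on $x_\Lambda$; the minimizer is $E_\Lambda f$. We also use the entropy inequality $\nu(F)\le D(\nu\|\mu)+\log\mu(e^F)$.

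\begin{lemma}[Calculus of $H$]\label{lem.calc}
\hfill
\begin{itemize}
\item[(a)] $H_\nu(\Lambda)$ is increasing in $\Lambda$, and $H_\nu(V)=D(\nu)$.
\item[(b)] If $A,B$ are separated, then $H_\nu(A\cup B)=H_\nu(A)+H_{\nu E_A}(B)$.
\item[(c)] If $A\subseteq A'$ and $A',B$ are separated, then $H_{\nu E_{A'}}(B)\le H_{\nu E_A}(B)$. In particular, $H_\nu$ is subadditive on separated sets.
\item[(d)] Let $B_1,\dots,B_r$ be pairwise separated, and let $S$ be the union of a random subfamily that contains each $B_i$ with probability at least $\theta$. Then $\EE H_\nu(S)\ge\theta H_\nu(\bigcup_i B_i)$.
\item[(e)] Suppose that for each $y\in\Omega_{\Lambda^c}$, the measure $\mu^y$ has a density $h$ with $\max h\le\varrho\min h$ with respect to some product measure. Then $H_\nu(\Lambda)\le\varrho\sum_{v\in\Lambda}H_\nu(\{v\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from \eqref{def.H}. For (c), apply $E_{A'}$ to both arguments of $D(\nu E_A\|\nu E_AE_B)$. For (d), let $U_i=\bigcup_{j<i}B_j$. By (b) and (c),
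\[
 H_\nu(S)=\sum_{i:\,B_i\subseteq S}H_{\nu E_{S\cap U_i}}(B_i)\ge\sum_{i:\,B_i\subseteq S}H_{\nu E_{U_i}}(B_i),
\]
and the last sum, taken over all $i$, equals $H_\nu(\bigcup_iB_i)$. Part (e) is the perturbation argument of Holley and Stroock \cite{HS}. Fix $y$. For the product measure the inequality holds with constant $1$, by tensorization of entropy. By \eqref{eq.var}, passing to $\mu^y$ with $f$ unchanged multiplies each side by a factor in $[\min h,\max h]$.
\end{proof}

\subsection{The hypotheses}\label{sec2.2}

Let $0<\kappa\le1\le M$. Write $d$ for the Hamming distance and $W_1$ for the associated Wasserstein distance. Let $\alpha_{vw}$ be the maximum of $\|p_v^x-p_v^{x'}\|$ over pairs $x,x'$ that differ only at $w$. We consider two contraction conditions.
\begin{quote}
{\bf (W) Wasserstein contraction.} For all $\Lambda\subseteq V$, all $x,x'$ that agree off $\Lambda$, and all $t\ge0$,
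\[
 W_1(\delta_xP_t^\Lambda,\delta_{x'}P_t^\Lambda)\le Me^{-\kappa t}d(x,x').
\]
{\bf (D) Dobrushin's condition} \cite{Dobrushin}. For all $v$, $\sum_w\alpha_{vw}\le1-\kappa$.
\end{quote}
Each of them implies (Section~\ref{sec3}) the following property of $\mu$, on which our static results are based.
\begin{quote}
{\bf (BI) Bounded influence,} with constant $\eta\ge1$. If $y,y'\in\Omega_{\Lambda^c}$ differ at one site, and $U_1,\dots,U_r$ are disjoint subsets of $\Lambda$, then
\[
 \sum_{i=1}^r\|\mu^y_{U_i}-\mu^{y'}_{U_i}\|\le\eta .
\]
\end{quote}
Statements that rely on this hypothesis carry the label ``(BI)''.

\medskip
{\bf Remarks.} 1. By path coupling \cite{BD}, (W) holds with $M=1$ if
\begin{equation}\label{eq.path}
 \sum_{v\ne w}\|p_v^x-p_v^{x'}\|\le1-\kappa\quad\text{whenever $x,x'$ differ only at $w$.}
\end{equation}
This says that the discrete-time Glauber dynamics has Ollivier curvature at least $\kappa/|V|$ for the Hamming distance. It follows from the single-site Dobrushin--Shlosman condition \cite{DS}
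\begin{equation}\label{eq.DS}
 \sum_v\alpha_{vw}\le1-\kappa\quad\text{for all }w.
\end{equation}
Allowing $M>1$ accommodates contraction, under all boundary conditions, in any metric comparable to $d$.

2. Hypothesis (BI) follows from {\em coupling independence}\/ \cite{CZ}, which is the requirement $W_1(\mu^y,\mu^{y'})\le\eta$. It is inherited by every $\mu^y$. If $y,y'$ differ at $j$ sites, the sum in (BI) is at most $j\eta$.

\subsection{Main results}

We begin with the statement announced in the Introduction.

\begin{theorem}[= Corollary~\ref{cor.main}]\label{thm.intro}
Assume {\rm (W)} or {\rm (D)}. There is $c>0$, depending only on $\Delta$, $\kappa$ and (in the first case) $M$, such that
\[
 D(\nu P_t\|\mu)\le2e^{-ct}D(\nu\|\mu)\qquad\text{for all $\nu$ and all $t\ge0$.}
\]
\end{theorem}

\noindent
Theorem~\ref{thm.schedule} gives the same conclusion, under \eqref{eq.DS}, for deterministic schedules of parallel updates. When the interactions are bounded, the prefactor can be removed, still uniformly in the fields and alphabets (Corollary~\ref{cor.MLSI}).

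The two static inequalities behind these results need no assumption on the dynamics.

\begin{theorem}[= Theorem~\ref{thm.sub}]
\BI There is $K_0=K_0(\Delta,\eta)$ such that
$\sum_{v}D(\nu_v\|\mu_v)\le K_0D(\nu\|\mu)$ for all $\nu$.
\end{theorem}

\noindent
This property is called approximate subadditivity, or entropic independence \cite{AJKPV}. Its validity at high temperature was asked about in \cite{CMT}. It was proved in \cite{BCCPSV} with a constant that depends on a lower bound for the marginals.

\begin{theorem}[= Theorem~\ref{thm.partite}]
\BI There are $k$ and $C_1$, depending only on $\Delta$ and $\eta$, with the following property. Partition the connected sets of at most $k$ sites into classes, each consisting of pairwise separated sets, and let $S_1,\dots,S_m$ be the unions of the classes. Then $D(\nu\|\mu)\le C_1\sum_{a}H_\nu(S_a)$ for all $\nu$.
\end{theorem}

\section{Influences and cross-ratios}\label{sec3}

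Total variation cannot see rare events, but ratios of probabilities can. In this section we use the Markov property to pass from the first to the second. The idea that this is possible goes back to Alexander's theorem that weak mixing implies ratio weak mixing \cite{Alexander}; see also \cite{Spinka}.

\subsection{An identity}

Let $\pi$ be a spin system. Let $v$ be a site, and let $Z,U$ be disjoint sets not containing $v$, such that every path from $v$ to $U$ meets $Z$. For $s\in\Omega_v$ and $\xi\in\Omega_U$, write $\pi(s,\xi)$ for the probability that $x_v=s$ and $x_U=\xi$. Write $\pi^{s\xi}$ for the conditional law of $x_Z$ given this event.

\begin{lemma}[Cross-ratio identity]\label{lem.cross}
Pointwise on $\Omega_Z$,
\begin{equation}\label{eq.cross}
 \pi^{s\xi}\,\pi^{s'\xi'}=\chi\,\pi^{s\xi'}\,\pi^{s'\xi},
 \qquad\text{where}\quad
 \chi=\frac{\pi(s,\xi')\,\pi(s',\xi)}{\pi(s,\xi)\,\pi(s',\xi')} .
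\end{equation}
\end{lemma}

\begin{proof}
The joint law of $(x_v,x_Z,x_U)$ has the form $F_1(s,z)F_2(z,\xi)$. Hence $\pi^{s\xi}(z)=F_1(s,z)F_2(z,\xi)/\pi(s,\xi)$.
\end{proof}

\subsection{Contraction implies bounded influence}

\begin{proposition}[Wasserstein case]\label{prop.W}
Condition {\rm (W)} implies {\rm (BI)} with $\eta=M\Delta/\kappa$. It also implies
\begin{equation}\label{eq.localmix}
 \|\delta_xP_t^\Lambda-\delta_{x'}P_t^\Lambda\|\le M|\Lambda|e^{-\kappa t}
 \quad\text{whenever $x,x'$ agree off $\Lambda$.}
\end{equation}
\end{proposition}

\begin{proof}
The bound \eqref{eq.localmix} is immediate. For (BI) we compare generators, as in \cite{BCCPSV,Liu}. Choose events on the sets $U_i$ that attain the total variation distances, and let $F$ be the sum of their indicators. Then $F$ is $1$-Lipschitz, and the sum in (BI) equals $\mu^{y'}(F)-\mu^y(F)$. Let $L,L'$ be the Glauber generators in $\Lambda$ with boundary conditions $y,y'$. Since $\mu^yL=0$,
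\[
 \mu^{y'}(F)-\mu^y(F)=\int_0^\infty\mu^y\bigl((L'-L)e^{tL'}F\bigr)\,dt .
\]
The generators differ at no more than $\Delta$ sites. Each of these contributes at most the Lipschitz constant of $e^{tL'}F$, which is at most $Me^{-\kappa t}$.
\end{proof}

Condition (D) bounds the influence {\em on}\/ a site, whereas (BI) concerns the influence {\em of}\/ a site. The symmetry of the cross-ratio lets us turn one into the other.

\begin{proposition}[Dobrushin case]\label{prop.D}
Condition {\rm (D)} implies {\rm (BI)} with $\eta=\Delta+4\Delta\kappa^{-\Delta-1}$. It also implies \eqref{eq.localmix} with $M=1$.
\end{proposition}

\begin{proof}
We first recall the comparison estimate \cite{Dobrushin,Follmer}. Run two Glauber dynamics in a region with the same clocks, coupling each update optimally. The disagreement probabilities satisfy $\dot u_z\le-u_z+(\alpha u)_z$ at sites $z$ of the region. If the boundary conditions agree, then $\max_zu_z(t)\le e^{-\kappa t}$, which gives \eqref{eq.localmix}. If they differ only on a set $U$, then a stationary law of the coupled chain satisfies $u\le{\bf1}_U+\alpha u$. Hence $u\le\Gamma{\bf1}_U$, where $\Gamma=\sum_{j\ge0}\alpha^j$ has row sums at most $1/\kappa$. So the two equilibrium marginals on a subset $Z$ of the region are at distance at most
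\[
 \epsilon(Z,U)=\sum_{z\in Z}\sum_{w\in U}\Gamma_{zw}.
\]

Now let $y,y'\in\Omega_{\Lambda^c}$ differ only at $v$, where they take the values $s,s'$. Let $Z$ be the set of neighbours of $v$ in $\Lambda$. At most $\Delta$ of the sets $U_i$ meet $Z$, and each of them contributes at most $1$. Let $U$ be one of the others, and put $\epsilon=\epsilon(Z,U)$. Apply Lemma~\ref{lem.cross} to the system $\pi$ on $\Lambda\cup\{v\}$ with boundary condition $y$.

Fix $\xi,\xi'\in\Omega_U$, and put $\omega=\min(\pi^{s\xi},\pi^{s'\xi})$ and $h=\pi^{s\xi'}/\pi^{s\xi}$. Any conditional law of a spin $x_z$ given some other spins is an average of the laws $p_z^x$, and by (D) any two of these are at distance at most $1-\kappa$. Coupling the spins of $Z$ one after another, we see that $\omega$ has total mass at least $\kappa^\Delta$. By \eqref{eq.cross} we have $\pi^{s'\xi'}/\pi^{s'\xi}=\chi h$, so the comparison estimate gives
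\[
 \sum\omega\,|h-1|\le2\epsilon,\qquad\sum\omega\,|\chi h-1|\le2\epsilon .
\]
If $\chi<1$, the identity $1-\chi=(1-\chi h)+\chi(h-1)$ yields $\kappa^\Delta(1-\chi)\le4\epsilon$. Thus $\chi\ge1-4\kappa^{-\Delta}\epsilon$ in all cases. Clearing the denominator of $\chi$ and summing over $\xi$, we find $\mu^y_U\ge(1-4\kappa^{-\Delta}\epsilon)\mu^{y'}_U$. Therefore $\|\mu^y_U-\mu^{y'}_U\|\le4\kappa^{-\Delta}\epsilon(Z,U)$. Finally, $\sum_i\epsilon(Z,U_i)\le\Delta/\kappa$.
\end{proof}

\subsection{Rare values cannot be copied far}

From now on we put
\begin{equation}\label{eq.RNK}
 R=\lceil4\eta\rceil,\qquad N=\Delta^{R+1},\qquad K=1+N\eta .
\end{equation}
Let $\Sigma_r(v)$ be the set of sites at distance exactly $r$ from $v$, so that $|\Sigma_{R+1}(v)|\le N$. For a configuration $\xi$ on $\Sigma_{R+1}(v)$, let $q_v^\xi$ be the conditional law of $x_v$ given $\xi$. Conditioning on further spins at distance greater than $R+1$ does not change it.

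\begin{proposition}[Ratio bound]\label{prop.ratio}
\BI For all $v$ and $\xi$ we have $q_v^\xi\le4^N\mu_v$ pointwise.
\end{proposition}

\begin{proof}
Let $\xi,\xi'$ differ at one site, and let $s,s'\in\Omega_v$. The pairs $(s,\xi)$ and $(s',\xi')$, extended in the same way to the more distant sites, are boundary conditions for $\Sigma_1(v)\cup\dots\cup\Sigma_R(v)$ that differ at no more than two sites. By (BI) there is a sphere $Z=\Sigma_r(v)$, $1\le r\le R$, on which the two conditional laws are at distance at most $2\eta/R\le1/2$. (A sphere is selected in a similar way in \cite{CFGZZ}.) Take square roots in \eqref{eq.cross}, with $\pi=\mu$, and sum over $\Omega_Z$:
\[
 \frac12\le\sum\sqrt{\pi^{s\xi}\pi^{s'\xi'}}=\sqrt\chi\,\sum\sqrt{\pi^{s\xi'}\pi^{s'\xi}}\le\sqrt\chi .
\]
So $\pi(s,\xi)\pi(s',\xi')\le4\,\pi(s,\xi')\pi(s',\xi)$, an inequality in which $Z$ no longer appears. Summing over $s'$ gives $q_v^\xi(s)\le4q_v^{\xi'}(s)$. Changing one site at a time, we get $q_v^\xi\le4^Nq_v^{\xi'}$ for arbitrary $\xi,\xi'$. Now average over $\xi'$ with respect to $\mu$.
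\end{proof}

No such bound holds at distance $1$: see Example~\ref{ex.two}.

\section{Entropy inequalities}\label{sec4}

\subsection{Subadditivity}

We first control the marginals in total variation. The proof is a martingale argument in which the order of exposure is chosen adaptively.

\begin{lemma}[Simultaneous Pinsker inequality]\label{lem.pinsker}
\BI If $U_1,\dots,U_r$ are disjoint sets of at most $N$ sites each, then
\[
 \sum_i\|\nu_{U_i}-\mu_{U_i}\|^2\le K^2D(\nu).
\]
\end{lemma}

\begin{proof}
Let $F=\sum_i\varphi_i$, where $\varphi_i$ is a function of $x_{U_i}$, and put $F_i=\mu(F\mid x_{U_i})-\mu(F)$. By (BI), applied with $\Lambda=U_i^c$,
\begin{equation}\label{eq.osc}
 \osc F_i\le K\max_j\osc\varphi_j .
\end{equation}
Let $\mathcal H$ be the orthogonal direct sum of the mean-zero subspaces of the spaces $L^2(\mu_{U_i})$. The map $(\varphi_i)\mapsto(F_i)$ is self-adjoint on $\mathcal H$, since it equals $T^*T$, where $T\colon\mathcal H\to L^2(\mu)$ is summation. By \eqref{eq.osc} its eigenvalues have modulus at most $K$. Hence
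\begin{equation}\label{eq.variances}
 \sum_i\mu(F_i^2)\le K^2\sum_i\Var_\mu\varphi_i .
\end{equation}

Suppose now that $\osc\varphi_i\le\tau_i\le1$. We claim that
\begin{equation}\label{eq.mgf}
 \log\mu\bigl(e^{\theta(F-\mu(F))}\bigr)\le\frac{\theta^2K^2}{4}\sum_i\tau_i^2\qquad(0\le\theta\le1/K).
\end{equation}
We prove this by induction on $r$, for all spin systems satisfying (BI) with constant $\eta$. The case $r=0$ is trivial. Since $\Var_\mu\varphi_i\le\tau_i^2/4$, inequality \eqref{eq.variances} provides an index $i$ with $\mu(F_i^2)\le K^2\tau_i^2/4$. By \eqref{eq.osc} we have $|\theta F_i|\le1$, so
\[
 \mu(e^{\theta F_i})\le1+\theta^2\mu(F_i^2)\le e^{\theta^2K^2\tau_i^2/4}.
\]
Conditionally on $x_{U_i}$, the variable $F-\mu(F)-F_i$ is the centred sum of the other $r-1$ functions. The induction hypothesis applies to it, and \eqref{eq.mgf} follows.

Finally, take $\tau_i=\|\nu_{U_i}-\mu_{U_i}\|$, and let $\varphi_i$ be $\tau_i$ times the indicator of an event attaining this distance, so that $\nu(F)-\mu(F)=\sum_i\tau_i^2$. Since $K\ge2$, we may use $\theta=2/K^2$ in \eqref{eq.mgf}. The entropy inequality gives $2K^{-2}\sum_i\tau_i^2\le D(\nu)+K^{-2}\sum_i\tau_i^2$.
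\end{proof}

\begin{theorem}[Subadditivity]\label{thm.sub}
\BI For all $\nu$,
\[
 \sum_vD(\nu_v\|\mu_v)\le K_0D(\nu),\qquad\text{where }K_0=\Delta^{2R+3}(2+16^NK^2).
\]
\end{theorem}

\begin{proof}
A greedy colouring partitions $V$ into at most $\Delta^{2R+3}$ classes, within each of which the sites are at mutual distance at least $2R+3$. Fix a class $V'$, and let $\Lambda$ be the union of the balls of radius $R$ about its sites. The spheres $U_v=\Sigma_{R+1}(v)$, $v\in V'$, are disjoint and lie outside $\Lambda$. Put
\[
 \bar q_v=\sum_\xi\nu_{U_v}(\xi)\,q_v^\xi,\qquad\tau_v=\|\nu_{U_v}-\mu_{U_v}\| .
\]
For $y\in\Omega_{\Lambda^c}$, the spins $(x_v)_{v\in V'}$ are independent under $\mu^y$. Relative entropy with respect to a product measure dominates the sum of the marginal relative entropies. Using this and then joint convexity, we get
\begin{equation}\label{eq.qbar}
 D(\nu)\ge H_\nu(\Lambda)\ge\sum_{v\in V'}\sum_y\nu_{\Lambda^c}(y)D(\nu^y_v\|\mu^y_v)\ge\sum_{v\in V'}D(\nu_v\|\bar q_v).
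\end{equation}

It remains to replace $\bar q_v$ by $\mu_v=\sum_\xi\mu_{U_v}(\xi)q_v^\xi$. Proposition~\ref{prop.ratio} gives $|\bar q_v-\mu_v|\le4^N\tau_v\mu_v$ pointwise. Therefore $\sum_s\bar q_v(s)^2/\mu_v(s)\le1+16^N\tau_v^2$. The entropy inequality, with reference measure $\bar q_v$, now yields
\[
 D(\nu_v\|\mu_v)=D(\nu_v\|\bar q_v)+\nu_v\Bigl(\log\frac{\bar q_v}{\mu_v}\Bigr)\le2D(\nu_v\|\bar q_v)+16^N\tau_v^2 .
\]
Sum over $v\in V'$ using \eqref{eq.qbar} and Lemma~\ref{lem.pinsker}, and then sum over the classes.
\end{proof}

\subsection{Factorization into small blocks}

The next step follows Chen, Liu and Vigoda \cite{CLV}: resample a sparse random set, which breaks up into small components. They go on to split each component into single sites, which is impossible here. We keep the small components intact, and absorb the large ones by a self-consistent estimate. We shall use the fact that at most $(e\Delta)^j$ connected sets of $j$ sites contain a given site \cite{BCKL}.

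\begin{lemma}[Random subsets]\label{lem.random}
\BI Let $\Lambda_p$ contain each site of $\Lambda$ independently with probability $p$. Then $\EE H_\nu(\Lambda_p)\ge p^{K_0}H_\nu(\Lambda)$.
\end{lemma}

\begin{proof}
For $v\in S$, the chain rule gives
$H_\nu(S)-H_\nu(S\setminus\{v\})=\sum_y\nu_{S^c}(y)D(\nu^y_v\|\mu^y_v)$.
By Theorem~\ref{thm.sub}, applied to each $\mu^y$, these differences add up to at most $K_0H_\nu(S)$. So $\psi(p)=\EE H_\nu(\Lambda_p)$ satisfies
\[
 p\,\psi'(p)=\EE\sum_{v\in\Lambda_p}\bigl[H_\nu(\Lambda_p)-H_\nu(\Lambda_p\setminus\{v\})\bigr]\le K_0\psi(p),
\]
and $p^{-K_0}\psi(p)$ is nonincreasing on $(0,1]$.
\end{proof}

Put $p=1/(2e\Delta)$, $C_0=2p^{-K_0}$ and $k=\lceil\log_2C_0\rceil$. A {\em block}\/ is a nonempty connected set of at most $k$ sites, and $\cB$ is the family of all blocks.

\begin{proposition}[Small blocks]\label{prop.blocks}
\BI For all $\Lambda$ and $\nu$,
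\[
 H_\nu(\Lambda)\le C_0\sum_{b\in\cB,\ b\subseteq\Lambda}H_\nu(b).
\]
\end{proposition}

\begin{proof}
Let $C_*$ be the smallest constant for which this inequality holds for all $\Lambda$ and $\nu$, with $\mu$ fixed. It is finite by Lemma~\ref{lem.calc}(e). By Lemmas~\ref{lem.random} and \ref{lem.calc}(c),
\[
 H_\nu(\Lambda)\le p^{-K_0}\,\EE\sum_BH_\nu(B),
\]
where $B$ runs over the components of $\Lambda_p$. If $|B|\le k$, then $B$ is a block. Otherwise we use $H_\nu(B)\le C_*\sum_{b\subseteq B}H_\nu(b)$. A given block lies in a component of more than $k$ sites with probability at most $\sum_{j>k}(e\Delta p)^j=2^{-k}$. Hence
$C_*\le p^{-K_0}(1+2^{-k}C_*)\le(C_0+C_*)/2$.
\end{proof}

\subsection{Factorization into classes of blocks}

The sum in Proposition~\ref{prop.blocks} may count the same entropy many times over. For the dynamics we need a bound with a bounded number of terms. It is a block analogue of the multipartite factorization of \cite{CP,BCCPSV}.

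Let $J=J(\Delta,k)$ be an upper bound both for the number of blocks containing a given site and for the number of sites in a ball of radius $k-1$.

\begin{theorem}[Classes of blocks]\label{thm.partite}
\BI There is $C_1=C_1(\Delta,\eta)\ge1$ with the following property. Let $\cB_1,\dots,\cB_m$ be a partition of $\cB$ into classes of pairwise separated blocks, and let $S_a$ be the union of the blocks in $\cB_a$. Then, for all $\nu$,
\[
 D(\nu)\le C_1\sum_{a=1}^mH_\nu(S_a).
\]
\end{theorem}

\begin{proof}
Choose $u_0\in(0,1)$ so small that
\begin{equation}\label{eq.u0}
 (1-u_0)^{J(\Delta+1)}\ge\tfrac12,\qquad2e\Delta(Ju_0)^{1/J}\le\tfrac14 .
\end{equation}
Declare each block {\em present}\/ independently with probability $u\in(0,u_0]$. Let $S$ be the union of the present blocks, and put $\psi(u)=\EE H_\nu(S)$. Since singletons are blocks, Lemma~\ref{lem.random} gives
\begin{equation}\label{eq.psilower}
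 \psi(u_0)\ge u_0^{K_0}D(\nu).
\end{equation}
Define $\psi_a(u)$ in the same way, using only the present blocks of $\cB_a$. Thus $\psi_a(u)\le H_\nu(S_a)$. For $b\in\cB_a$, let $T_b$ be the union of the present blocks of $\cB_a\setminus\{b\}$, and put $h_b(u)=\EE H_{\nu E_{T_b}}(b)$. By Lemma~\ref{lem.calc}(b), we have $\psi_a'=\sum_{b\in\cB_a}h_b$. We shall show that
\begin{equation}\label{eq.psiprime}
 \psi'(u)\le\frac{JC_0}{u_0}\sum_{b\in\cB}h_b(u).
\end{equation}
Integrating over $(0,u_0]$ and using \eqref{eq.psilower} then proves the theorem, with $C_1=JC_0u_0^{-K_0-1}$.

The quantity $u\psi'(u)$ is the expected sum, over the present blocks, of the decrease in $H_\nu(S)$ caused by declaring that block absent. For a block lying in the component $B$ of $S$, this decrease is at most $H_\nu(S)-H_\nu(S\setminus B)=H_{\nu E_{S\setminus B}}(B)$. There are at most $J|B|$ such blocks. So Proposition~\ref{prop.blocks} gives
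\begin{equation}\label{eq.components}
 u\psi'(u)\le JC_0\sum_{b\in\cB}\ \sum_{B\supseteq b}|B|\;
 \EE\bigl[H_{\nu E_{S\setminus B}}(b);\ B\text{ is a component of }S\bigr],
\end{equation}
where $B$ runs over connected sets.

Fix $b\subseteq B$. Let $\bar B$ consist of $B$ and its neighbours, and let $S'$ be the union of the present blocks that do not meet $\bar B$. If $B$ is a component of $S$, then $B\subseteq S$ and $S\setminus B=S'$. The event $B\subseteq S$ is independent of $S'$. Hence the expectation in \eqref{eq.components} is at most
\[
 \PP(B\subseteq S)\;\EE H_{\nu E_{S'}}(b).
\]
We bound the two factors in turn.

{\em First factor.} The set $B$ contains $j=\lceil|B|/J\rceil\ge1$ sites at mutual distance at least $k$. No block contains two of them, so they are covered independently, and
\[
 \PP(B\subseteq S)\le(Ju)^j\le\frac u{u_0}(Ju_0)^{|B|/J}.
\]

{\em Second factor.} The event that no present block meets $\bar B$ is independent of $S'$. By \eqref{eq.u0} its probability is at least $2^{-|B|}$. On this event $T_b\subseteq S'$, and $S'$ is separated from $b$. By Lemma~\ref{lem.calc}(c), therefore,
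\[
 \EE H_{\nu E_{S'}}(b)\le2^{|B|}h_b(u).
\]

By \eqref{eq.u0}, the inner sum in \eqref{eq.components} is thus at most $(u/u_0)h_b(u)\sum_{i\ge1}i4^{-i}\le(u/u_0)h_b(u)$. This proves \eqref{eq.psiprime}.
\end{proof}

\section{Decay of entropy}\label{sec5}

\subsection{Kernels that forget a block}

We say that a Markov kernel $Q$ {\em forgets}\/ a set $b$ if $\mu Q=\mu$ and
\[
 \|\delta_xQ-\delta_{x'}Q\|\le\tfrac14\qquad\text{whenever $x,x'$ agree off $b$.}
\]
The kernel is allowed to change spins outside $b$. For $b=V$, the next lemma is a weak form of the fact that relative entropy contracts at least as well as total variation \cite{Cohen}.

\begin{lemma}[Forgetting destroys entropy]\label{lem.median}
If $Q$ forgets $b$, then $D(\nu Q)\le D(\nu)-\frac14H_\nu(b)$ for all $\nu$.
\end{lemma}

\begin{proof}
Let $f=\nu/\mu$ and $\phi=\nu Q/\mu$. Since $\mu Q=\mu$,
\[
 D(\nu)-D(\nu Q)=\sum_{x,z}\mu(x)Q(x,z)\,\Psi(f(x),\phi(z)).
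\]
In each class of configurations that agree off $b$, choose a representative $x^*$. Define $g$ on that class to be a median of $\phi$ under $Q(x^*,\cdot)$. Then for every $x$, each of the events $\{\phi\le g(x)\}$ and $\{\phi\ge g(x)\}$ has probability at least $1/4$ under $Q(x,\cdot)$. The function $\Psi(a,\cdot)$ decreases on $(0,a]$ and increases on $[a,\infty)$. So on one of these two events we have $\Psi(f(x),\phi)\ge\Psi(f(x),g(x))$. It follows that
\[
 D(\nu)-D(\nu Q)\ge\frac14\sum_x\mu(x)\Psi(f(x),g(x)),
\]
and we conclude by \eqref{eq.var}.
\end{proof}

The lemma compares $Q$ with a channel that erases $b$ with probability $1/4$. Like other comparisons of this kind \cite{PW}, it tensorizes.

\begin{lemma}[Forgetting many blocks]\label{lem.tensor}
Let $b_1,\dots,b_r$ be pairwise separated. Suppose that $Q_i$ forgets $b_i$ and commutes with $E_{b_j}$ for $j\ne i$. Then
\[
 D(\nu Q_1\cdots Q_r)\le D(\nu)-\tfrac14H_\nu(b_1\cup\dots\cup b_r).
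\]
\end{lemma}

\begin{proof}
We use induction on $r$. Put $Q=Q_1\cdots Q_{r-1}$, $S=b_1\cup\dots\cup b_{r-1}$ and $\nu'=\nu E_{b_r}$. By Lemma~\ref{lem.median} and then the induction hypothesis,
\begin{align*}
 D(\nu QQ_r)&\le\tfrac34D(\nu Q)+\tfrac14D(\nu'Q)\\
 &\le D(\nu)-\tfrac14H_\nu(b_r)-\tfrac3{16}H_\nu(S)-\tfrac1{16}H_{\nu'}(S).
\end{align*}
By Lemma~\ref{lem.calc} we have $H_\nu(S)\ge H_{\nu'}(S)$ and $H_\nu(b_r)+H_{\nu'}(S)=H_\nu(S\cup b_r)$.
\end{proof}

\subsection{Random updates}

For any $r\ge2$, greedy colouring partitions $\cB$ into classes within which the blocks are at mutual distance at least $r$. The number $m$ of classes is bounded in terms of $\Delta$, $k$ and $r$. By Theorem~\ref{thm.partite}, for each $\nu$ there is a class $\cB_a$ with
\begin{equation}\label{eq.goodclass}
 H_\nu(S_a)\ge\frac{D(\nu)}{mC_1}.
\end{equation}

\begin{theorem}[From local mixing to entropy decay]\label{thm.decay}
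\BI Let $T>0$, and suppose that $P_T^b$ forgets $b$ for every block $b$. Then there is $c=c(\Delta,\eta,T)>0$ such that $D(\nu P_t)\le2e^{-ct}D(\nu)$ for all $\nu$ and $t\ge0$.
\end{theorem}

\begin{proof}
Take $r=2$ and choose $a$ as in \eqref{eq.goodclass}. The kernel $P_T$ is the expected time-ordered product of the kernels $E_v$ attached to the rings of independent Poisson clocks during $[0,T]$. Call $b\in\cB_a$ {\em quiet}\/ if no clock rings at a site at distance exactly $1$ from $b$. This event depends only on clocks outside $S_a$, and has probability at least $\theta=e^{-k\Delta T}$.

An update inside a quiet block commutes with every update that occurs outside that block. We may therefore move the updates in quiet blocks to the front of the product. Condition on the clocks outside $S_a$ and average over the others. The result is $\prod_{b\text{ quiet}}P_T^b$, followed by a kernel that preserves $\mu$. Let $S$ be the union of the quiet blocks. By convexity, the data-processing inequality, Lemma~\ref{lem.tensor} and Lemma~\ref{lem.calc}(d),
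\[
 D(\nu P_T)\le\EE\,D\Bigl(\nu\prod_{b\text{ quiet}}P_T^b\Bigr)
 \le D(\nu)-\tfrac14\EE H_\nu(S)\le D(\nu)-\tfrac\theta4H_\nu(S_a).
\]
Thus $D(\nu P_T)\le(1-\gamma)D(\nu)$ for all $\nu$, where $\gamma=\theta/(4mC_1)\le1/4$. Iterating, $D(\nu P_t)\le(1-\gamma)^{\lfloor t/T\rfloor}D(\nu)\le2e^{-\gamma t/T}D(\nu)$.
\end{proof}

\begin{corollary}[Contraction implies entropy decay]\label{cor.main}
Under {\rm (W)} or {\rm (D)} we have $D(\nu P_t)\le2e^{-ct}D(\nu)$ for all $\nu$ and $t\ge0$, with $c=c(\Delta,\kappa,M)>0$. In case {\rm (D)} we take $M=1$.
\end{corollary}

\begin{proof}
Propositions~\ref{prop.W} and \ref{prop.D} give (BI). By \eqref{eq.localmix}, we may take $T=\kappa^{-1}\log(4Mk)$ in Theorem~\ref{thm.decay}.
\end{proof}

{\bf Remark.} Because the constants are uniform, hard constraints can be treated by passing to a limit. Allow $w_C\ge0$, with $\mu$ still well defined, and suppose that $\sum_{x_v}\prod_{C\ni v}w_C(x_C)>0$ for every $v$ and every choice of the other spins. Then all the $p_v^x$ are defined. If they satisfy (D) or \eqref{eq.path}, then so do those of the weights $w_C+\epsilon$, with $\kappa/2$ in place of $\kappa$, once $\epsilon$ is small. Letting $\epsilon\to0$ and using lower semicontinuity, we obtain the conclusion of Corollary~\ref{cor.main} for all $\nu\ll\mu$.

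\medskip
For bounded interactions we recover the inequality in its original form, again without any condition on the marginals.

\begin{corollary}[Bounded interactions]\label{cor.MLSI}
\BI Suppose that $\sum_{C\ni v,\,|C|\ge2}\osc\log w_C\le\Theta$ for every $v$, the single-site weights being arbitrary. Then, with $C_2=C_0Je^{k\Theta}$,
\[
 D(\nu)\le C_2\sum_vH_\nu(\{v\})\qquad\text{and}\qquad D(\nu P_t)\le e^{-t/C_2}D(\nu).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem.calc}(e) applies to each block with $\varrho=e^{k\Theta}$. Inserting this in Proposition~\ref{prop.blocks} gives the first inequality. The second follows because the derivative of $-D(\nu P_t)$ at $t=0$ is $\sum_v[D(\nu\|\nu E_v)+D(\nu E_v\|\nu)]\ge\sum_vH_\nu(\{v\})$.
\end{proof}

\subsection{Deterministic schedules}

An {\em $\ell$-fair schedule}\/ is a sequence $A_1,A_2,\dots$ of independent sets of $G$ such that any $\ell$ consecutive terms cover $V$. The even--odd scan of a bipartite graph is an example, as is any scan by colour classes. The schedule need not be periodic. Now no block is ever quiet for long, and we need the full strength of Lemma~\ref{lem.median}.

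\begin{theorem}[Arbitrary fair schedules]\label{thm.schedule}
Assume \eqref{eq.DS}. There is $c=c(\Delta,\kappa,\ell)>0$ such that every $\ell$-fair schedule satisfies
\[
 D(\nu E_{A_1}\cdots E_{A_n})\le2e^{-cn}D(\nu)\qquad\text{for all $\nu$ and $n$.}
\]
\end{theorem}

\begin{proof}
Condition \eqref{eq.DS} implies (W) and hence (BI). Choose an integer $t\ge1$ with $k(1-\kappa)^t\le\kappa/4$. As before, it suffices to gain a fixed factor in $n=\ell t$ steps. For a block $b$, let $b^{(r)}$ be the set of sites within distance $r$ of $b$, and put
\[
 Q_b=E_{A_1\cap b^{(2n-1)}}\,E_{A_2\cap b^{(2n-2)}}\cdots E_{A_n\cap b^{(n)}} .
\]

We claim that $Q_b$ forgets $b$. Start two copies from configurations that agree off $b$, and couple each update optimally. After step $j$ all disagreements lie in $b^{(j)}\subseteq b^{(2n-j)}$. So the vectors of disagreement probabilities satisfy $u^j\le\beta_{A_j}u^{j-1}$, where $\beta_A=I_{A^c}+I_A\alpha$ and $I_A$ is the coordinate projection on $A$. These are the cleaning operators of de la Rue, Fern\'andez and Sokal, and we expand their product over paths as in \cite[Section 4]{RFS}.

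An entry of $\beta_{A_n}\cdots\beta_{A_1}$ is a sum of terms $\alpha_{v_0v_1}\cdots\alpha_{v_{r-1}v_r}$, whose factors arise at steps $j_1>\dots>j_r$. Put $j_0=n+1$. Then $j_i$ must be the largest $j<j_{i-1}$ with $v_{i-1}\in A_j$, and $v_r\notin A_j$ for all $j<j_r$. Thus each path occurs at most once. Fairness gives $j_{i-1}-j_i\le\ell$ and $j_r\le\ell$, whence $r\ge t$. Therefore $\beta_{A_n}\cdots\beta_{A_1}\le\sum_{r\ge t}\alpha^r$ entrywise. By \eqref{eq.DS},
\[
 \sum_vu^n_v\le|b|\sum_{r\ge t}(1-\kappa)^r\le\frac14,
\]
which proves the claim.

Now partition $\cB$ into $m$ classes of blocks at mutual distance at least $4n$, and choose $a$ as in \eqref{eq.goodclass}. The kernels $Q_b$, $b\in\cB_a$, act on pairwise separated sets. Consider an update of $Q_b$ at site $v$ and step $j$, and an update of the schedule at site $w$ and step $i\le j$ that does not belong to $Q_b$. If $i=j$, they commute because $A_j$ is independent. If $i<j$, they commute because $\dist(w,b)\ge2n-i+1\ge\dist(v,b)+2$. Hence $E_{A_1}\cdots E_{A_n}$ equals $\prod_{b\in\cB_a}Q_b$ followed by a kernel that preserves $\mu$. Lemma~\ref{lem.tensor} gives
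\[
 D(\nu E_{A_1}\cdots E_{A_n})\le\Bigl(1-\frac1{4mC_1}\Bigr)D(\nu).\qedhere
\]
\end{proof}

\section{Converse results}\label{sec6}

In each of the following examples the influence matrix has all row sums and all column sums at most $a$, where $a\in(0,1)$ is as small as we please. So the contraction conditions hold with $M=1$ and $\kappa=1-a$.

First, the prefactor in Theorem~\ref{thm.intro} cannot be replaced by $1$. That curvature does not control the modified logarithmic Sobolev constant is M\"unch's discovery \cite{Munch}; we only record that this already happens for two Ising spins.

\begin{example}\label{ex.two}
On $\{0,1\}^2$, give the configurations $00,01,10,11$ the weights $1,\epsilon,\epsilon,a\epsilon$, where $\epsilon<a$. A spin equals $1$ with conditional probability $\epsilon/(1+\epsilon)$ or $a/(1+a)$, so the influences are at most $a$. Fix $0<\delta<1/3$, and let $\nu=(\delta,\delta,\delta,1-3\delta)$ and $f=\nu/\mu$. As $\epsilon\to0$, we have $D(\nu)=(1-\delta)\log(1/\epsilon)+O(1)$. On the other hand,
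\[
 -\frac{d}{dt}D(\nu P_t)\Big|_{t=0}=\sum_{\{x,x'\}}\frac{\mu(x)\mu(x')}{\mu(x)+\mu(x')}\,\bigl(f(x)-f(x')\bigr)\log\frac{f(x)}{f(x')},
\]
where the sum runs over the four edges of the square. Each edge at $00$ contributes $\delta\log(1/\epsilon)+O(1)$, and each edge at $11$ contributes $O(1)$. The initial relative rate of decay therefore tends to $2\delta/(1-\delta)$, which is arbitrarily small.
\end{example}

Second, the constants must depend on the degree.

\begin{example}\label{ex.degree}
On the complete graph with $n$ sites, let $\mu=(1-\epsilon)\delta_{\bf0}+\epsilon\,\mathrm{Bernoulli}(a/n)^{\otimes n}$. Every conditional probability of a $1$ lies in $(0,a/n]$, so $\alpha_{vw}\le a/n$. Take $\nu=\delta_{\bf1}$. For fixed $n$ and $\epsilon\to0$,
\begin{equation}\label{eq.rare}
 D(\nu)\le\log(1/\epsilon)+O(1),\qquad\mu(x\ne{\bf0})=O(\epsilon).
\end{equation}
The process cannot reach $\bf0$ until every site has been updated. Applying the data-processing inequality to the event $\{x\ne{\bf0}\}$, we obtain
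\begin{equation}\label{eq.delay}
 \liminf_{\epsilon\to0}\frac{D(\nu P_t)}{D(\nu)}\ge1-(1-e^{-t})^n .
\end{equation}
So a time of order $\log\Delta$ may be needed to halve the entropy. Moreover $D(\nu_v\|\mu_v)\ge\log(1/\epsilon)$ for every $v$, so the subadditivity constant must grow at least linearly in $\Delta$.
\end{example}

Finally, it is not enough that the dynamics be local and contractive. We have really used the fact that it is built from the conditional laws of a Markov random field.

\begin{example}
On the cycle with $n$ sites, let each site $v$ be refreshed at rate $1$. It receives the value $1$ with probability $\epsilon+\frac a2(x_{v-1}+x_{v+1})$, and the value $0$ otherwise. Let $P_t$ now denote this semigroup and $\mu$ its stationary law. Then $\mu(x_v=1)=\epsilon/(1-a)$. From any state, the process reaches $\bf1$ at time $1$ if the clocks ring exactly once each, in order around the cycle, and every refresh produces a $1$. Hence $\mu({\bf1})\ge e^{-n}\epsilon(a/2)^{n-1}/n!$. So \eqref{eq.rare} and \eqref{eq.delay} hold again for $\nu=\delta_{\bf1}$. Although the degree is $2$, there is no entropy decay that is uniform in $n$ and $\epsilon$.
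\end{example}

Our constants are very far from these lower bounds: $K_0$ is already doubly exponential in $\eta$. We leave the quantitative problem open.

\begin{question}
Under \eqref{eq.path}, is $D(\nu P_t)\le C(\Delta,\kappa)\,e^{-c\kappa t}D(\nu)$ with a universal constant $c>0$? Can $C$ be taken polynomial in $\Delta$?
\end{question}

Also, Theorem~\ref{thm.schedule} does not cover sequential scans in which one sweep cannot be arranged into boundedly many parallel steps. These are treated in \cite{BR} under a lower bound on the marginals, and we do not know whether that bound can be removed.

\begin{thebibliography}{99}

\bibitem{Alexander} K.S. Alexander, On weak mixing in lattice models, Probab. Theory Related Fields {\bf110}, 441--471 (1998).

\bibitem{AJKPV} N. Anari, V. Jain, F. Koehler, H.T. Pham and T.-D. Vuong, Entropic independence I, arXiv:2106.04105.

\bibitem{BCCPSV} A. Blanca, P. Caputo, Z. Chen, D. Parisi, D. \v{S}tefankovi\v{c} and E. Vigoda, On mixing of Markov chains: coupling, spectral independence, and entropy factorization, arXiv:2103.07459.

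\bibitem{BR} A. Blanca and M.T. Rafid, Optimal mixing of the systematic scan dynamics via approximate tensorization of entropy, arXiv:2609.05750.

\bibitem{BCKL} C. Borgs, J. Chayes, J. Kahn and L. Lov\'asz, Left and right convergence of graphs with bounded degree, Random Struct. Algorithms {\bf42}, 1--28 (2013).

\bibitem{BD} R. Bubley and M. Dyer, Path coupling: a technique for proving rapid mixing in Markov chains, in {\em Proc. FOCS 1997}, pp.~223--231.

\bibitem{CMT} P. Caputo, G. Menz and P. Tetali, Approximate tensorization of entropy at high temperature, arXiv:1405.0608.

\bibitem{CMS} P. Caputo, F. M\"unch and J. Salez, Entropy and curvature: beyond the Peres--Tetali conjecture, arXiv:2401.17148.

\bibitem{CP} P. Caputo and D. Parisi, Block factorization of the relative entropy via spatial mixing, arXiv:2004.10574.

\bibitem{CFGZZ} X. Chen, W. Feng, H. Guo, X. Zhang and Z. Zou, Deterministic counting from coupling independence, arXiv:2410.23225.

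\bibitem{CFYZ} X. Chen, W. Feng, Y. Yin and X. Zhang, Optimal mixing for two-state anti-ferromagnetic spin systems, in {\em Proc. FOCS 2022}.

\bibitem{CZ} X. Chen and X. Zhang, A near-linear time sampler for the Ising model with external field, in {\em Proc. SODA 2023}.

\bibitem{CLV} Z. Chen, K. Liu and E. Vigoda, Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion, in {\em Proc. STOC 2021}.

\bibitem{Cohen} J.E. Cohen, Y. Iwasa, Gh. Rautu, M.B. Ruskai, E. Seneta and Gh. Zbaganu, Relative entropy under mappings by stochastic matrices, Linear Algebra Appl. {\bf179}, 211--235 (1993).

\bibitem{DegreeFree} Degree-free block factorization of entropy from spectral independence, preprint, arXiv:2612.46366.

\bibitem{RFS} T. de la Rue, R. Fern\'andez and A.D. Sokal, How to clean a dirty floor: probabilistic potential theory and the Dobrushin uniqueness theorem, arXiv preprint (April 2007).

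\bibitem{Dobrushin} R.L. Dobrushin, Prescribing a system of random variables by conditional distributions, Theory Probab. Appl. {\bf15}, 458--486 (1970).

\bibitem{DS} R.L. Dobrushin and S.B. Shlosman, Constructive criterion for the uniqueness of Gibbs field, in {\em Statistical Physics and Dynamical Systems}\/ (Birkh\"auser, Boston, 1985), pp.~347--370.

\bibitem{ELL} R. Eldan, J.R. Lee and J. Lehec, Transport-entropy inequalities and curvature in discrete-space Markov chains, in {\em A Journey Through Discrete Mathematics}\/ (Springer, Cham, 2017).

\bibitem{Follmer} H. F\"ollmer, A covariance estimate for Gibbs measures, J. Funct. Anal. {\bf46}, 387--395 (1982).

\bibitem{HS} R. Holley and D. Stroock, Logarithmic Sobolev inequalities and stochastic Ising models, J. Stat. Phys. {\bf46}, 1159--1194 (1987).

\bibitem{JPV} V. Jain, H.T. Pham and T.-D. Vuong, Entropic independence via sparse localization, arXiv:2604.10902.

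\bibitem{Liu} K. Liu, From coupling to spectral independence and blackbox comparison with the down-up walk, in {\em Proc. APPROX/RANDOM 2021}.

\bibitem{Marton} K. Marton, Logarithmic Sobolev inequalities in discrete product spaces: a proof by a transportation cost distance, arXiv:1507.02803.

\bibitem{Munch} F. M\"unch, Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality, arXiv:2309.06493.

\bibitem{Ollivier} Y. Ollivier, Ricci curvature of Markov chains on metric spaces, J. Funct. Anal. {\bf256}, 810--864 (2009).

\bibitem{PW} Y. Polyanskiy and Y. Wu, Strong data-processing inequalities for channels and Bayesian networks, in {\em Convexity and Concentration}\/ (Springer, New York, 2017).

\bibitem{Spinka} Y. Spinka, Finitary codings for spatial mixing Markov random fields, arXiv:1803.10578.

\end{thebibliography}
\end{document}
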